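# Optimal entropy dissipation rates for nonlinear Fokker–Planck equations on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow, Li and Zhou proved exponential decay of a strictly convex free energy along the Fokker–Planck equation on a finite graph. Their rate depends on the initial datum and is exponentially small in the number of vertices. We study the best rate $C^*$ valid for all initial data. Under their hypothesis we give an explicit lower bound and prove that it is optimal, including its leading constant. For every graph and every convex quadratic energy, we then determine $C^*$ at low temperature $\beta$ up to polynomial factors: $C^*=\beta^{O(1)}e^{-d^*/\beta}$, where $d^*$ is an explicit nonlinear critical height. Finally, we replace convexity by a necessary and sufficient condition.

## 1. Setting and previous results

Let $G$ be a connected graph on $\{1,\dots,n\}$, $n\ge2$, with edge set $E$ and weights $\omega_{ij}>0$. Sums over $E$ count each edge once. Let $\mathcal P$ be the probability simplex, $\mathcal P_o$ its interior, and $P$ the orthogonal projection onto $T=\{\sigma:\sum_i\sigma_i=0\}$. Given $V\in\mathbb R^n$, a symmetric matrix $W$ and a temperature $\beta>0$, put

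$$\mathcal E(\rho)=\tfrac12\rho^TW\rho+V^T\rho,\qquad \mathcal F(\rho)=\mathcal E(\rho)+\beta\sum_i\rho_i\log\rho_i,$$

$$U^\rho=V+W\rho,\qquad F_i=U_i^\rho+\beta\log\rho_i .$$

The Fokker–Planck equation of [1] is

$$\dot\rho_i=\sum_{j\sim i}\omega_{ij}\frac{\rho_i+\rho_j}{2}(F_j-F_i).\tag{1}$$

Each solution starting in $\mathcal P_o$ is global and stays in a compact subset of $\mathcal P_o$ [1, Lemma 6(i)]; this does not use convexity. Let $\hat\rho$ be the probability vector proportional to $e^{-U^\rho/\beta}$. The equilibria of (1) are the *Gibbs measures*, that is, the solutions of $\rho=\hat\rho$. Every minimizer of $\mathcal F$ is one.

Set

$$H=\mathcal F-\min\mathcal F,\qquad I(\rho)=\sum_{ij\in E}\omega_{ij}\frac{\rho_i+\rho_j}{2}(F_i-F_j)^2 .$$

Along (1) we have $\frac d{dt}H=-I$. Hence the largest $C$ such that

$$H(\rho(t))\le e^{-Ct}H(\rho^0)\qquad(t\ge0)\tag{2}$$

holds for all $\rho^0\in\mathcal P_o$ is

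$$C^*=\inf\{I(\rho)/H(\rho):\rho\in\mathcal P_o,\ H(\rho)>0\}.$$

Write $\mathcal D(u)=\sum_{ij\in E}\omega_{ij}(u_i-u_j)^2$. The spectral gap $\lambda$ and log-Sobolev constant $s$ of $G$ are the best constants in

$$\lambda\operatorname{Var}_{\rm unif}(u)\le\mathcal D(u)/n,\qquad s\operatorname{Ent}_{\rm unif}(u^2)\le\mathcal D(u)/n.$$

We also use the parameters

$$h=\frac1\beta\max_{\mu\in\mathcal P}\operatorname{osc}U^\mu,\qquad \kappa=\min\Big\{1,\ 1+\frac1\beta\min_{\sigma\in T,\ \|\sigma\|_1=1}\sigma^TW\sigma\Big\},$$

where $\operatorname{osc}=\max-\min$. Since $\inf_{\rho\in\mathcal P_o}\sum_i\sigma_i^2/\rho_i=\|\sigma\|_1^2$, we have $\kappa>0$ exactly when $\operatorname{Hess}\mathcal F$ is uniformly positive definite on $T$.

### The theorem of Chow, Li and Zhou

Assume $\lambda_{\min}:=\inf_\rho\lambda_{\min}(\operatorname{Hess}\mathcal F(\rho))>0$, which implies $\kappa>0$. The main theorem of [1] gives (2) with

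$$C_{\rm CLZ}=\frac{2m\lambda\lambda_{\min}}{(1+r)^2}.$$

Here $r\ge0$ and $m$ depend on $\rho^0$, and the formula for $m$ gives $m\le\frac12(1+e^h)^{1-n}$.

The same paper obtains $C^*>0$ by compactness, without a value. It also gives the rate $2(\lambda_\infty-\varepsilon)$ after an unspecified time. Here $\lambda_\infty$ is the least eigenvalue of $L(\pi)\operatorname{Hess}\mathcal F(\pi)$ on $T$, $\pi$ is the equilibrium, and $L(\pi)$ is the graph Laplacian with weights $\omega_{ij}(\pi_i+\pi_j)/2$.

### Other work

Exponential convergence for upwind versions of (1) is studied in [2, 3, 4]. Erbar, Fathi and Schlichting [5] and Li and Lu [6] obtain rates for discrete mean-field flows under a positive curvature assumption.

In the continuum, the standard global method for convex energies is the *entropy sandwich* of Nitanda, Wu and Suzuki [7] and Chizat [8]. Semiconvex energies are treated in [9, 10], and sharp local rates are proved by Wang and Chizat [11]. The sandwich freezes the potential and uses the worst log-Sobolev constant among the measures $\hat\rho$.

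For a fixed potential $U$ on a graph, Holley and Stroock [13] showed that the log-Sobolev constant of the Metropolis chain is $e^{-\operatorname{hs}(U)/\beta}$ up to polynomial factors, where $\operatorname{hs}(U)$ is the critical height recalled below. Transferred to (1), these results give, for convex $\mathcal E$ and small $\beta$,

$$C^*\ge\beta^{p}e^{-d_{\rm fr}/\beta},\qquad d_{\rm fr}=\sup_{\mu\in\mathcal P}\operatorname{hs}(U^\mu).\tag{3}$$

I regard (3) as the best low-temperature bound available from the literature. Theorem 2 replaces $d_{\rm fr}$ by the exact exponent, which can be strictly smaller.

## 2. Results

### An explicit rate and its optimality

**Theorem 1.**

(a) If $\kappa>0$, then

$$C^*\ \ge\ \frac{4\beta e^{-h}}{\dfrac1s+\dfrac{2(1-\kappa)}{\kappa\lambda}}\ \ge\ \frac{4\beta\lambda e^{-h}}{\log(n-1)+2/\kappa}.\tag{4}$$

(b) For $h_0\ge0$ and $0<\kappa_0\le1$, let $R$ be the infimum of $C^*/(\beta\lambda)$ over all data with $n$ vertices, $h\le h_0$ and $\kappa\ge\kappa_0$. Put

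$$R_0=\frac{4e^{-h_0}}{\log(n-1)+2/\kappa_0}.$$

For fixed $\kappa_0$, we have $R/R_0\to1$ as $n\to\infty$, uniformly in $h_0$. Moreover, there is an absolute constant $K$ such that $R_0\le R\le KR_0$ for all $n\ge4$, $h_0\ge3$ and $0<\kappa_0\le1$.

To compare with [1], note that $\lambda_{\min}\le\beta\kappa(n+h)$. This follows by testing with the minimizing $\sigma$ in the definition of $\kappa$ if $\kappa<1$, and with $e_1-e_2$ if $\kappa=1$. Thus

$$C_{\rm CLZ}\le\beta\kappa\lambda(n+h)(1+e^h)^{1-n}.$$

Also $e^{-h}(1+e^h)^2\ge4+h^2$ and $n+h\le(n+1)(1+h^2/4)$. So for every $n\ge3$ and every initial datum, (4) exceeds $C_{\rm CLZ}$ by a factor of at least

$$\frac{2^{n+1}}{(n+1)(2+\log n)}.$$

On periodic grids of mesh $1/N$ with weights $N^2$, both $s$ and $\lambda$ are bounded below independently of $N$ [14]. The first bound in (4) is therefore mesh independent.

### The exact exponent for every instance

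Fix $\mu\in\mathcal P$ and write $U=U^\mu$ and $S=\operatorname{supp}\mu$. Put $b(x,x)=0$ and, for $x\ne y$,

$$b(x,y)=\min_{\text{paths }x=v_0,\dots,v_k=y}\ \max_{0\le l<k}(U_{v_l}-U_x).$$

This is the climb needed to reach $y$ from $x$, *not counting the last vertex*. The Holley–Stroock height is

$$\operatorname{hs}(U)=\max\{b(x,y):1\le x\le n,\ U_y=\min U\}.$$

Define also the meeting cost

$$\tau(x,y)=\min_z\max\{b(x,z),b(y,z)\}.$$

It is symmetric, and $0\le\tau\le b$.

Suppose $\mathcal E$ is convex on $\mathcal P$; equivalently, $\kappa>0$ at every temperature. Then $\mu$ minimizes $\mathcal E$ if and only if $U=\min U$ on $S$. We call such a $\mu$ a *ground state*.

If $\mu$ is not a ground state, put

$$D(\mu)=\min\Big\{\min_{x\in S,\ y:\,U_y<U_x}b(x,y),\ \ \min_{x,y\in S:\,U_y<U_x}\tau(x,y)\Big\}.\tag{5}$$

If $\mu$ is a ground state, put

$$D(\mu)=\max\Big\{\max_x\min_{y\in S}b(x,y),\ \ \max_{\emptyset\ne A\subsetneq S}\ \min_{x\in A,\,y\in S\setminus A}\tau(x,y)\Big\}.\tag{6}$$

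In each formula the second term is omitted when its index set is empty. Finally, set

$$d^*=\sup_{\mu\in\mathcal P}D(\mu).$$

**Theorem 2.** Let $\mathcal E$ be convex on $\mathcal P$. There are $p,\beta_0>0$, depending only on $(G,\omega,V,W)$, such that

$$\beta^{p}e^{-d^*/\beta}\le C^*\le\beta^{-p}e^{-d^*/\beta}\qquad(0<\beta\le\beta_0).$$

No uniqueness or nondegeneracy of ground states is assumed. The definitions give $D(\mu)\le\operatorname{hs}(U^\mu)$, so $d^*\le d_{\rm fr}$. If $W=0$, point masses at the minima of $V$ give $d^*=\operatorname{hs}(V)$.

With interaction, the two exponents can differ. Formula (5) measures the *easiest* escape from an occupied vertex, whereas $\operatorname{hs}$ measures the hardest escape from any vertex.

**Example 1: neither freezing nor linearizing gives the exponent.** Take the path $1-2-3$ with unit weights, $V=0$, and $W=gg^T$ with $g=(1,2,-3)$. Then $U^\mu=qg$, where $q=g^T\mu$.

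- If $q=0$, then $b\equiv0$ and $D=0$.
- If $q<0$, or if $q>0$ and $2\in S$, an occupied vertex has a lower neighbour. So $D=0$.
- Otherwise $1\in S$ and $D\le b(1,3)=q\le1$, with equality at $\mu=\delta_1$.

Thus $d^*=1$, while $d_{\rm fr}=2$, attained at $\delta_2$. The equilibrium is uniform and $\lambda_\infty\ge\beta$, so the linearization sees no barrier.

**Example 2: repulsion removes all barriers.** Let $G$ and $V$ be arbitrary, and let $W=\gamma\,\mathrm{Id}$ with $\gamma>n\operatorname{osc}V$. Then $d^*=0$, so $C^*\ge\beta^p$.

Indeed, suppose $D(\mu)>0$. Then no vertex of $S$ has a lower neighbour. Since $\max U\ge\min V+\gamma/n>\max V$, every maximizer of $U$ lies in $S$. By connectedness $U$ is constant, so $D(\mu)=0$, a contradiction.

In contrast, (3) is exponentially small whenever $G$ is not complete. Taking $\mu$ uniform off two nonadjacent vertices gives $d_{\rm fr}\ge\gamma/(n-2)-\operatorname{osc}V>0$.

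### Without convexity

**Theorem 3.** Let $W$ be any symmetric matrix and let $\beta>0$.

(a) Suppose $\mathcal F$ has a unique minimizer $\pi$. Then $C^*>0$ if and only if $\pi$ is the only Gibbs measure and $\operatorname{Hess}\mathcal F(\pi)$ is positive definite on $T$. In that case

$$H(\rho(t))\le Ke^{-2\lambda_\infty t}H(\rho^0)$$

with $K$ independent of $t$ and $\rho^0$, and $2\lambda_\infty$ cannot be increased.

(b) For Lebesgue-almost every $V$, every solution converges to a Gibbs measure $\rho^\infty$, and for some $C=C(\rho^0)>0$,

$$\mathcal F(\rho(t))-\mathcal F(\rho^\infty)\le e^{-Ct}\big(\mathcal F(\rho^0)-\mathcal F(\rho^\infty)\big)\qquad(t\ge0).$$

The main new results are Theorem 2 and the matching bounds of Theorem 1. The proof of Theorem 1(a) combines a refinement of the sandwich of [7, 8] with classical tools [12, 14]. Theorem 3 is a complement proved by standard dynamical arguments. I do not determine the polynomial prefactor in Theorem 2.

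## 3. Basic inequalities

For $\rho\in\mathcal P_o$ put $u=\sqrt{\rho/\hat\rho}$. Then $F=2\beta\log u+\text{const}$, and the relative entropy is $\mathrm{KL}(\rho|\hat\rho)=\operatorname{Ent}_{\hat\rho}(u^2)$. Expanding the quadratic energy gives, for all $\nu\in\mathcal P$,

$$\mathcal F(\rho)-\mathcal F(\nu)=\beta\,\mathrm{KL}(\rho|\hat\rho)-\beta\,\mathrm{KL}(\nu|\hat\rho)-\tfrac12(\rho-\nu)^TW(\rho-\nu).\tag{7}$$

**Lemma 4.** We have

$$I(\rho)\ge4\beta^2\sum_{ij\in E}\omega_{ij}\min(\hat\rho_i,\hat\rho_j)(u_i-u_j)^2.\tag{8}$$

If $\kappa>0$, then also

$$H(\rho)\le\beta\operatorname{Ent}_{\hat\rho}(u^2)+\frac{2\beta(1-\kappa)}{\kappa}\operatorname{Var}_{\hat\rho}(u).\tag{9}$$

*Proof.* The logarithmic mean is at most the quadratic mean, so

$$\tfrac12(u_i^2+u_j^2)\log^2(u_i/u_j)\ge(u_i-u_j)^2.$$

Together with $\rho_i+\rho_j\ge\min(\hat\rho_i,\hat\rho_j)(u_i^2+u_j^2)$, this gives (8).

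For (9), let $\nu$ minimize $\mathcal F$, and put $X=\|\rho-\hat\rho\|_1$ and $Y=\|\nu-\hat\rho\|_1$. By Pinsker's inequality and the definition of $\kappa$, the last two terms of (7) sum to at most

$$\frac\beta2\big[(1-\kappa)(X+Y)^2-Y^2\big]\le\frac{\beta(1-\kappa)}{2\kappa}X^2,$$

where we maximized over $Y$. Let $\bar u=\sum_i\hat\rho_iu_i$. Cauchy–Schwarz gives

$$X^2=\Big(\sum_i\hat\rho_i|u_i-1|(u_i+1)\Big)^2\le(2-2\bar u)(2+2\bar u)=4\operatorname{Var}_{\hat\rho}(u).\qquad\square$$

We also use a theorem of Diaconis and Saloff-Coste [14, Theorem A.1]. If $\nu$ is a probability vector with least entry $1/N>0$, then for all $u$,

$$\operatorname{Ent}_\nu(u^2)\le\frac{\log(N-1)}{1-2/N}\operatorname{Var}_\nu(u)\le\big(2+\log(N-1)\big)\operatorname{Var}_\nu(u).\tag{10}$$

The first constant is read as $2$ when $N=2$. The second inequality follows from $\log(N-1)\le N-2$.

## 4. Proof of Theorem 1

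### Part (a)

We use the perturbation argument of [12]. In the formulas

$$\operatorname{Ent}_\nu(f)=\inf_{c>0}\sum_i\nu_i\big(f_i\log(f_i/c)-f_i+c\big),\qquad \operatorname{Var}_\nu(u)=\inf_c\sum_i\nu_i(u_i-c)^2,$$

all summands are nonnegative. Comparing $\hat\rho$ with the uniform measure in (9) therefore gives

$$H\le\beta\,(\max\hat\rho)\Big(\frac1s+\frac{2(1-\kappa)}{\kappa\lambda}\Big)\mathcal D(u).$$

By (8), $I\ge4\beta^2(\min\hat\rho)\mathcal D(u)$. Since $\max\hat\rho\le e^h\min\hat\rho$, the first bound in (4) follows. The second follows from $\lambda/s\le2+\log(n-1)$, a consequence of (10).

### Part (b)

Part (a) gives $R\ge R_0$. For the upper bounds we use two weighted paths.

On a path, let $r_i$ be the sum of $1/\omega_e$ over the edges between $i$ and the last vertex $n$. Cauchy–Schwarz gives $(u_i-u_n)^2\le r_i\mathcal D(u)$, so

$$1/\lambda\le\sum_ir_i.\tag{11}$$

Edges of weight $n^2$ contribute at most $1$ in total to this sum.

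**First path.** Let $n$ be large and $\ell=\lceil\log^3n\rceil$. The path consists of a block $A$ of $\ell^2$ vertices, then vertices $z_\ell,\dots,z_0$, then a block $B$ containing the rest. The edges $z_kz_{k+1}$ have weight $1$, and all others have weight $n^2$. By (11), $1/\lambda\le(1+o(1))\ell^3$.

Take $W=0$, with $V=\beta h_0$ on the $z_k$ and $V=0$ elsewhere. Then $h=h_0$ and $\kappa=1$. Put $\delta=n^{-1/2}$ and define

$$v=1\text{ on }A,\qquad v=\delta\text{ on }B,\qquad v(z_k)=v_k:=\delta+(1-\delta)k/\ell.$$

Let $\rho=e^{-V/\beta}v^2/Z$. The normalizing constant satisfies $\ell^2\le Z\le\ell^2+\ell+2$. Since $F=2\beta\log v+\text{const}$,

$$I\le\frac{4\beta^2e^{-h_0}}{\ell^2}\sum_{k=0}^{\ell-1}v_{k+1}^2\log^2\frac{v_{k+1}}{v_k}.$$

The term $k=0$ is at most $\ell^{-2}\log^2n=o(1/\ell)$. For $k\ge1$, the inequality $\log x\le x-1$ bounds the $k$th term by $(1+1/k)^2\ell^{-2}$. Hence

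$$I\le(4+o(1))\beta^2e^{-h_0}\ell^{-3}\le(4+o(1))\beta^2e^{-h_0}\lambda.$$

On the other hand, $H=\beta\,\mathrm{KL}(\rho|\hat\rho)$, and $\rho$ has mass at most $(\ell+2)/\ell^2$ outside $A$. So

$$\frac H\beta\ge\log\frac{n-\ell-1}{Z}-\frac{\ell+2}{\ell^2}\log n=(1-o(1))\log n.$$

Therefore, uniformly in $h_0$ and $\kappa_0$,

$$R\le(4+o(1))e^{-h_0}/\log n.\tag{12}$$

This proves the first assertion.

**Second path.** Let $n\ge4$, $h_0\ge3$ and $k=\lfloor n/2\rfloor$. Give the edge $\{k,k+1\}$ weight $1$ and all others weight $n^2$. By (11), $1/\lambda\le k+1\le3(k-1)$.

Let $\xi_i=1$ for $i\le k$ and $\xi_i=-1$ otherwise. Define

$$w_i=1\ \ (i<k),\qquad w_k=w_{k+1}=e^{2-h_0},\qquad w_i=\frac{k-1}{n-k-1}\in[\tfrac12,1]\ \ (i>k+1).$$

Take $V=-\beta\log w$ and $W=-\beta(1-\kappa_0)\xi\xi^T$. Then $\kappa=\kappa_0$ and $h\le h_0$.

The probability vector $\pi\propto w$ satisfies $\xi^T\pi=0$. So it is a Gibbs measure, and hence the minimizer. Also

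$$\pi_k\le\frac{e^{2-h_0}}{2(k-1)}\le\tfrac32e^{2-h_0}\lambda.$$

For $\rho_i=\pi_i(1+\varepsilon\xi_i)$, the function $F$ is constant on each half of the path, and its jump is $2\beta\kappa_0\varepsilon+O(\varepsilon^3)$. Thus

$$H=\tfrac12\beta\kappa_0\varepsilon^2+O(\varepsilon^4),\qquad I=4\beta^2\kappa_0^2\pi_k\varepsilon^2+O(\varepsilon^4).$$

Letting $\varepsilon\to0$ gives $R\le12e^2\kappa_0e^{-h_0}$.

For bounded $n$, this alone gives $R\le KR_0$. For large $n$, combine it with (12) and use $\min(1/a,1/b)\le2/(a+b)$. $\square$

## 5. Proof of Theorem 2

Write $X\lesssim Y$ if $X\le\beta^{-p}Y$ for all $\beta\le\beta_0$, with $p,\beta_0$ depending only on $(G,\omega,V,W)$. Write $X\approx Y$ if $X\lesssim Y\lesssim X$. An error $O(\beta\log(1/\beta))$ in a potential changes its Gibbs weights only by factors $\approx1$. The letter $K$ denotes constants independent of $\beta$.

Throughout, $d=d^*$. Since $\kappa=1$, $\mathcal F$ has a unique minimizer $\pi$.

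### 5.1. Lower bound

The idea is to round an arbitrary $\rho$ to a nearby $\mu$ whose support and strict energy inequalities hold at $\rho$ with a definite margin.

**Lemma 5 (rounding).** Let $\mathcal L$ be a finite family of affine functions on $\mathcal P$ that contains the coordinate functions. There is $c>0$ with the following property. For every $\rho\in\mathcal P$ and $0<\varepsilon<1/n$, there is $\mu\in\mathcal P$ with $\|\rho-\mu\|_1\le2n\varepsilon$ and

$$f\in\mathcal L,\ f(\mu)>0\quad\Longrightarrow\quad f(\rho)\ge c\varepsilon.$$

*Proof.* Cover $\mathcal P$ by the finitely many polytopes obtained by prescribing $f\ge0$ or $f\le0$ for each $f\in\mathcal L$. Let $c$ be the least positive value of any $f\in\mathcal L$ at any extreme point of these polytopes.

By Carathéodory's theorem, $\rho=\sum_{k=1}^n\alpha_k\nu^k$ is a convex combination of extreme points of one polytope. Delete the terms with $\alpha_k<\varepsilon$ and renormalize to obtain $\mu$. The deleted weight is less than $n\varepsilon<1$, which gives the distance bound.

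If $f(\mu)>0$, then $f\ge0$ on this polytope, and $f(\nu^k)\ge c$ for some retained $k$. Hence $f(\rho)\ge c\varepsilon$. $\square$

Fix $\rho\in\mathcal P_o$ and put $J=e^{d/\beta}I(\rho)$. We must show $H(\rho)\lesssim J$. All constants below are uniform in $\rho$.

Apply Lemma 5 to the functions $\nu\mapsto\nu_x$ and $\nu\mapsto U^\nu_x-U^\nu_y$, with $\varepsilon=2c^{-1}\beta\log(1/\beta)$. Let $U,S,b,\tau$ refer to the resulting $\mu$. For small $\beta$,

$$U^\rho=U+O(\beta\log(1/\beta)),\qquad\rho_x\ge\beta\quad(x\in S).\tag{13}$$

Moreover, if $x\in S$ and $U_y<U_x$, then $F=F(\rho)$ satisfies

$$F_x-F_y\ge2\beta\log(1/\beta)+\beta\log\beta\ge\beta.\tag{14}$$

**Step 1: propagation from an occupied vertex.** Let $\Delta(x,y)=\min\{|F_x-F_y|,\beta\}$, which satisfies the triangle inequality. We claim that

$$x\in S,\ b(x,z)\le d\quad\Longrightarrow\quad\Delta(x,z)^2\lesssim J.\tag{15}$$

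Assume $z\neq x$, and take a simple path $x=v_0,\dots,v_k=z$ realizing $b(x,z)$. Let $j$ be the first index with $|F_{v_j}-F_x|\ge\beta$, or $j=k$ if there is none. For $l<j$, (13) gives

$$\rho_{v_l}=\rho_x\exp\frac{F_{v_l}-F_x-U^\rho_{v_l}+U^\rho_x}{\beta}\gtrsim e^{-d/\beta}.$$

So each of the first $j$ edges has an endpoint of mass $\gtrsim e^{-d/\beta}$. Cauchy–Schwarz along these edges yields

$$J\gtrsim(F_{v_j}-F_x)^2\ge\Delta(x,z)^2,$$

which proves (15). Applying (15) from both ends to a meeting vertex gives

$$x,y\in S,\ \tau(x,y)\le d\quad\Longrightarrow\quad\Delta(x,y)^2\lesssim J.\tag{16}$$

**Step 2: $\mu$ is not a ground state.** Take a pair $x,y$ attaining (5). Since $D(\mu)\le d$, either (15) or (16) applies to it. By (14), $\Delta(x,y)=\beta$, so $J\gtrsim1$. As $H$ is uniformly bounded for $\beta\le1$, we get $H\lesssim J$.

**Step 3: $\mu$ is a ground state.** By (13), $\hat\rho_x\approx e^{-(U_x-\min U)/\beta}$ for all $x$. In particular, $u_x\le\hat\rho_x^{-1/2}\lesssim1$ on $S$.

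By the second term of (6), the graph on $S$ that joins pairs with $\tau\le d$ is connected. So (16) and the triangle inequality give $\Delta(x,y)^2\lesssim J$ for all $x,y\in S$. Since $F=2\beta\log u+\text{const}$,

$$|u_x-u_y|\le\max(u_x,u_y)\,\Delta(x,y)/\beta.$$

Hence $(u_x-u_y)^2\lesssim J$ for all $x,y\in S$.

Now let $x$ be any vertex. By the first term of (6), some $y\in S$ has $b(x,y)\le d$. Since $U_y=\min U$, every vertex $v$ of an optimal path, including the last, satisfies $U_v\le U_x+d$. Thus $\hat\rho_v\gtrsim\hat\rho_xe^{-d/\beta}$ along the path. By (8) and Cauchy–Schwarz,

$$\hat\rho_x(u_x-u_y)^2\lesssim J.$$

Fix $y_0\in S$. The last two estimates give

$$\operatorname{Var}_{\hat\rho}(u)\le\sum_x\hat\rho_x(u_x-u_{y_0})^2\lesssim J.$$

Finally, $\log(1/\min\hat\rho)=O(1/\beta)$. So (9) with $\kappa=1$ and (10) give $H\lesssim J$.

This proves $C^*\gtrsim e^{-d/\beta}$.

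### 5.2. The supremum is attained

**Lemma 6.** $D$ is upper semicontinuous on $\mathcal P$.

*Proof.* Suppose $\mu_k\to\mu$ and $D(\mu_k)\ge d'>D(\mu)$ for all $k$. Use the index $k$ for objects attached to $\mu_k$. Then $U^k\to U$, $b_k\to b$ and $\tau_k\to\tau$, and eventually $S_k\supseteq S$.

If $\mu$ is not a ground state, then for large $k$ neither is $\mu_k$, and the pair attaining (5) for $\mu$ is admissible for $\mu_k$. This gives $D(\mu_k)<d'$, a contradiction.

Let $\mu$ be a ground state. For large $k$, every vertex $x$ has some $y\in S$ with $b_k(x,y)<d'$. Also, the graph on $S_k$ that joins pairs with $\tau_k<d'$ is connected: its restriction to $S$ is connected by (6), and the other vertices attach to $S$ because $\tau_k\le b_k$. After passing to a subsequence, one of the following holds for all $k$.

- $\mu_k$ is a ground state. Then (6) gives $D(\mu_k)<d'$.
- $U^k$ is not constant on $S_k$. Then some edge of the connected graph joins different values of $U^k$, and (5) gives $D(\mu_k)<d'$.
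- $U^k$ is constant on $S_k$, and a fixed vertex $z$ has a smaller value. Then $U_z=\min U$. Choose $y\in S$ with $b(z,y)<d'$. Since $U_y=U_z$, we have $b(y,z)=b(z,y)$. So $D(\mu_k)\le b_k(y,z)<d'$ for large $k$.

Each case is a contradiction. $\square$

### 5.3. Upper bound

We construct test measures by prescribing $F$ exactly.

**Lemma 7 (tilting).** Fix $\mu\in\mathcal P$ and $\phi,\psi\in\mathbb R^n$. Suppose $a=U^\mu-\phi$ is nonnegative and vanishes on $\operatorname{supp}\mu$. Let $\rho$ minimize $\nu\mapsto\mathcal F(\nu)-(\phi+\beta\psi)^T\nu$ on $\mathcal P$. Then $\rho\in\mathcal P_o$ and

$$F(\rho)=\phi+\beta\psi+\text{const},\qquad\rho_i\approx e^{-a_i/\beta}.$$

The implicit constants may depend on $\mu,\phi,\psi$.

*Proof.* The minimizer is interior because $x\log x$ has slope $-\infty$ at $0$. The formula for $F$ is the first-order condition.

Up to a constant, $\mathcal E(\nu)-\phi^T\nu$ equals

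$$Q(\nu)=a^T\nu+\tfrac12(\nu-\mu)^TW(\nu-\mu).$$

Both terms are nonnegative on $\mathcal P$. Since $PWP$ is positive semidefinite, the zero set of $Q$ is the nonempty polytope

$$M=\{\nu\in\mathcal P:a^T\nu=0,\ PW(\nu-\mu)=0\}.$$

Hoffman's theorem [15] states that the distance to the solution set of a fixed feasible system of linear inequalities is at most a constant times the violation of the system. Thus, for $\nu\in\mathcal P$,

$$\operatorname{dist}(\nu,M)\le K\big(a^T\nu+\|PW(\nu-\mu)\|_2\big)\le K\sqrt{Q(\nu)}.$$

Let $\nu\in M$ be nearest to $\rho$, and put $\delta=\|\rho-\nu\|_1\le2$. If $\delta>0$, the minimality of $\rho$ and the modulus of continuity of $x\log x$ give

$$\delta^2\le KQ(\rho)\le K\beta\delta\log(4/\delta).$$

So either $\delta\le\beta$ or $\delta\le K\beta\log(4/\beta)$. Since $U^\nu-U^\mu$ is a constant vector,

$$U^\rho-\phi=a+\text{const}+O(\beta\log(1/\beta)).$$

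Now use $\rho\propto e^{\psi-(U^\rho-\phi)/\beta}$ and $\min a=0$. $\square$

We need two lower bounds on $H$. Identity (7), based at $\pi=\hat\pi$, gives $H(\rho)\ge\beta\,\mathrm{KL}(\rho|\pi)$. Comparing relative entropy with Hellinger distance yields, for every $x$,

$$H(\rho)\ge\beta(\sqrt{\rho_x}-\sqrt{\pi_x})^2.\tag{17}$$

The map $\rho\mapsto\hat\rho$ is $(K/\beta)$-Lipschitz and fixes $\pi$. So Pinsker's inequality gives

$$H(\rho)\ge\tfrac\beta2\|\rho-\pi\|_1^2\gtrsim\|\rho-\hat\rho\|_1^2.\tag{18}$$

Suppose first that $d=0$. Fix two distinct points of $\mathcal P_o$. At both, $I=O(1)$. For each $\beta$, one of them is at distance at least half their separation from $\pi$, so there $H\gtrsim1$ by (18). Hence $C^*\lesssim1$.

Now let $d>0$. By Lemma 6, fix $\mu$ with $D(\mu)=d$, and let $U,S,b,\tau$ refer to it. Adding a constant to $V$, assume $\min U=0$. For $x\in S$ put

$$N_x=\{z:b(x,z)<d\}.$$

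Then $x\in N_x$. Extending a path by one edge shows that

$$i\in N_x,\ \ U_i<U_x+d,\ \ j\sim i\quad\Longrightarrow\quad j\in N_x.\tag{19}$$

**Case 1: $\mu$ is not a ground state.** By the first term of (5), $U\ge U_x$ on $N_x$. If $N_x\cap N_y\ne\emptyset$, then $\tau(x,y)<d$, so $U_x=U_y$ by the second term. We may therefore define

$$\phi=U_x\ \text{ on }N_x\ \ (x\in S),\qquad\phi=-d\ \text{ elsewhere}.\tag{20}$$

Then $a=U-\phi$ is nonnegative and vanishes on $S$. Let $\rho$ be given by Lemma 7 with $\psi=0$.

If $a_i<d$, then by (19) the vertex $i$ and all its neighbours lie in a single $N_x$, on which $F$ is constant. So only edges with $a_i,a_j\ge d$ contribute to $I$. The differences of $F$ are bounded, and hence $I\lesssim e^{-d/\beta}$.

Choose $x\in S$ with $U_x>0$. Then $\rho_x\approx1$. Since $\hat\rho\propto\rho e^{-\phi/\beta}$ and $\min U=0$, we have $\hat\rho_x\approx e^{-U_x/\beta}$, which is exponentially small. By (18), $H\gtrsim1$.

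**Case 2: $\mu$ is a ground state and the second term of (6) equals $d$.** Let $A$ attain that term, and put $N=\bigcup_{x\in A}N_x$. Then $N$ is disjoint from $N_y$ for every $y\in S\setminus A$.

Since $U=0$ on $S$, (20) again defines a function $\phi$ to which Lemma 7 applies. Take $\psi=\mathbf 1_N$. Then $F$ is constant on each $N_x$, so $I\lesssim e^{-d/\beta}$ as in Case 1.

For $x\in A$ and $y\in S\setminus A$, we have $F_x-F_y=\beta$. Hence $\hat\rho_y/\rho_y=e\cdot\hat\rho_x/\rho_x$, and one of these two ratios differs from $1$ by at least $1/3$. Therefore

$$\|\rho-\hat\rho\|_1\ge\tfrac13\min(\rho_x,\rho_y)\gtrsim1,$$

and (18) gives $H\gtrsim1$.

**Case 3: $\mu$ is a ground state and $\min_{y\in S}b(x,y)=d$ for some $x$.** Let $B$ be the component of $x$ in the subgraph induced by $\{U<U_x+d\}$. Then $B\cap S=\emptyset$.

Apply Lemma 7 with $\phi=-(U_x+d)\mathbf 1_B$ and $\psi=0$. Only edges leaving $B$ contribute to $I$, and both endpoints of such an edge have $a\ge U_x+d$. Hence

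$$I\lesssim e^{-(U_x+d)/\beta}.$$

We have $\rho_x\approx e^{-(2U_x+d)/\beta}$. Lemma 7 with $\phi=\psi=0$ gives $\pi_x\approx e^{-U_x/\beta}$. So $\rho_x/\pi_x\to0$, and (17) yields $H\gtrsim e^{-U_x/\beta}$.

In all three cases, $C^*\le I/H\lesssim e^{-d/\beta}$. This completes the proof of Theorem 2. $\square$

## 6. Proof of Theorem 3

**Part (a).** Suppose $C^*>0$. Every Gibbs measure has $I=0$, hence $H=0$, so it equals $\pi$. By (2), every solution converges to $\pi$. Along a nonconstant solution,

$$\|\dot\rho\|_2\le K\sqrt I\le\frac{KI}{\sqrt{C^*H}}=-\frac{2K}{\sqrt{C^*}}\frac d{dt}\sqrt H.$$

Integrating gives $\|\rho^0-\pi\|_2^2\le K'H(\rho^0)$ for all $\rho^0$. So the Hessian at $\pi$ is positive definite on $T$.

Conversely, assume the two conditions, and let $A=P\operatorname{Hess}\mathcal F(\pi)P$. For $\rho=\pi+\sigma$,

$$H=\tfrac12\sigma^TA\sigma+O(\|\sigma\|^3),\qquad I=\sigma^TAL(\pi)A\sigma+O(\|\sigma\|^3).$$

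Since $\sigma^TAL(\pi)A\sigma\ge\lambda_\infty\sigma^TA\sigma$ with $\lambda_\infty>0$, we obtain near $\pi$

$$I\ge(2\lambda_\infty-K\sqrt H)H.\tag{21}$$

As $\rho$ tends to a boundary point of $\mathcal P$, connectedness provides an edge on which one mass tends to zero and the other has a positive limit. So $I\to\infty$, while $H$ stays bounded. On $\mathcal P_o\setminus\{\pi\}$, the ratio $I/H$ is continuous and positive. These facts give $C^*>0$.

Since $H$ is bounded away from zero outside any neighbourhood of $\pi$, (21) holds on all of $\mathcal P_o$ after enlarging $K$. Integrating it and using (2),

$$\log\frac{H(\rho(t))}{H(\rho^0)}\le-2\lambda_\infty t+K\int_0^\infty\sqrt{H(\rho(t'))}\,dt'\le-2\lambda_\infty t+\frac{2K\sqrt{\max H}}{C^*}.$$

For optimality, note that the linearization of (1) at $\pi$ is $\dot\sigma=-L(\pi)A\sigma$. Fix $t$ and let $\rho^0\to\pi$ along an eigenvector for $\lambda_\infty$. Then $H(\rho(t))/H(\rho^0)\to e^{-2\lambda_\infty t}$, which excludes any larger exponent.

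**Part (b).** The Gibbs measures are the preimages of $PV$ under the smooth map

$$\mathcal P_o\to T,\qquad\rho\mapsto-P(W\rho+\beta\log\rho).$$

By Sard's theorem, $PV$ is a regular value for almost every $V$. For such $V$, every Gibbs measure has invertible Hessian on $T$ and is therefore isolated.

By LaSalle's principle, the limit set of a solution is a nonempty connected set of Gibbs measures. So it is a single point $\rho^\infty$. Near that point, with positive constants $c_i$,

$$I\ge c_1\|PF\|_2^2\ge c_2\|\rho-\rho^\infty\|_2^2\ge c_3\big(\mathcal F(\rho)-\mathcal F(\rho^\infty)\big).$$

Along a nonconstant solution, the ratio $I/(\mathcal F-\mathcal F(\rho^\infty))$ is continuous and positive, and it is at least $c_3$ for large times. Its infimum $C$ is therefore positive, and Gronwall's inequality finishes the proof. $\square$
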